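\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\LL}{\mathsf L}
\newcommand{\pt}{\mathsf p}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\QP}{\mathbb{QP}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Hirzebruch $L$-polynomials and rational homotopy types of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that odd primes do not obstruct the realization of a rational homotopy type by a closed smooth manifold, provided that the top cohomology class is a product of classes whose degrees are small compared to the dimension. In particular, for every even $d$ and all large $n$, we decide whether there is a closed manifold with rational cohomology $\QQ[x]/(x^{n+1})$, $|x|=d$. One ingredient is the Ferrero--Washington theorem.
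\end{abstract}

\maketitle

\section{Introduction}
The signature of a closed oriented smooth manifold of dimension $4k$ is obtained by integrating the $k$th of Hirzebruch's polynomials in the Pontryagin classes \cite{Hirzebruch},
\begin{align*}
\LL_1&=\tfrac13\pt_1,\\
\LL_2&=\tfrac1{45}\big(7\pt_2-\pt_1^2\big),\\
\LL_3&=\tfrac1{945}\big(62\pt_3-13\pt_2\pt_1+2\pt_1^3\big),\quad\ldots
\end{align*}
The coefficient of $\pt_k$ in $\LL_k$ is
$$h_k=\frac{2^{2k}(2^{2k-1}-1)}{(2k)!}|B_{2k}|,$$
where $B_2=\frac16$, $B_4=-\frac1{30},\ldots$ are the Bernoulli numbers. Berglund and Bergstr\"om \cite{BB} proved that no coefficient of $\LL_k$ is zero. When one tries to construct a manifold with prescribed rational cohomology, the signature formula turns into a Diophantine equation, and one needs to know which coefficients vanish modulo primes. This paper is about that equation.

By a \emph{rational Poincar\'e space} we mean a simply connected space $X$ whose rational cohomology is a finite-dimensional Poincar\'e duality algebra. We call $X$ \emph{realizable} if it has the rational homotopy type of a closed smooth manifold. By the theorem of Barge and Sullivan (\cite{Barge}, \cite[Theorem 13.2]{Sullivan}; see also \cite{Su}), $X$ is realizable if its dimension is at least $5$ and not divisible by $4$. In dimension $4k\geq8$, it is realizable if and only if there are an \emph{orientation}, i.e., an isomorphism $\int\colon H^{4k}(X;\QQ)\to\QQ$, and classes $\pt_i\in H^{4i}(X;\QQ)$ such that
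\begin{enumerate}
\item[(i)] the intersection form has a diagonalization over $\QQ$ with entries $\pm1$,
\item[(ii)] $\int\LL_k(\pt_1,\ldots,\pt_k)$ equals the signature $\sigma$ of this form,
\item[(iii)] the numbers $\int\pt_{j_1}\cdots\pt_{j_r}$ are the Pontryagin numbers of some closed oriented smooth manifold.
\end{enumerate}

Condition (i) is classical. The difficulty lies in satisfying (ii) and (iii) together, and it is visible already for the ring $\QQ[x]/(x^3)$. Such \emph{rational projective planes} exist in dimensions $4,8,16,32,128,256$, and are excluded from infinitely many dimensions of the form $2^a$ by odd prime factors of Bernoulli numerators \cite{Su,FS,KS}. Their classification is open. Our main result is that all obstructions at odd primes disappear once the top class is sufficiently decomposable.

\begin{theorem}\label{thm:main}
For every $e$ there is an $N(e)$ with the following property. Let $X$ be a rational Poincar\'e space of dimension $4k\geq N(e)$ such that $H^{4k}(X;\QQ)$ is spanned by a product of classes of degree at most $e$. Then $X$ is realizable if and only if there are an orientation satisfying {\rm(i)} and classes $\pt_i\in H^{4i}(X;\QQ_2)$ such that
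$$\int\LL_k(\pt_1,\ldots,\pt_k)=\sigma\qquad\text{and}\qquad\int\pt_{j_1}\cdots\pt_{j_r}\in\ZZ_2$$
for all partitions $(j_1,\ldots,j_r)$ of $k$.
\end{theorem}

The hypothesis holds whenever the cohomology ring is generated in degrees at most $e$, and $N(e)$ does not depend on the number of generators. Some hypothesis of this kind is needed: $h_k$ is a $2$-adic unit when $k$ is a power of $2$, so the planes excluded above all satisfy the $2$-adic condition. The theorem does not settle the problem of rational projective planes, and we have not made $N(e)$ explicit.

For even $d$, a \emph{rational projective space} $\QP^n_d$ is a simply connected closed smooth manifold with rational cohomology $\QQ[x]/(x^{n+1})$, $|x|=d$. These exist for all odd $n$. The case of even $n$ was taken up by Fowler and Su \cite{FS} and by Kennard and Su \cite{KS}, whose examples with $d>4$ have dimension at most $256$. In \cite{KS} it is asked whether every power of $2$ occurs as the degree $d$. Let $w(d)$ denote the least number of ones in the binary expansion of a positive multiple of $d$.

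\begin{theorem}\label{thm:QP}
Let $d$ and $n$ be even, and put $n'=n$ if $4\mid d$ and $n'=n/2$ otherwise. If a $\QP^n_d$ exists, then $2^{w(d)-1}$ divides $n'$. For each $d$, the converse holds for all sufficiently large $n$.
\end{theorem}

So every even $d$ occurs with $n$ even, which answers the question. For example, there are rational octonionic projective spaces $\QP^n_8$ for all large $n$, whereas for large $n$ a $\QP^n_{28}$ exists precisely when $n\not\equiv2\pmod4$.

The $2$-adic condition is automatic in the following situation, which includes all cohomologically symplectic spaces.

\begin{theorem}\label{thm:power of two}
Let $X$ be a rational Poincar\'e space of dimension $4k\geq8$ such that $H^{4k}(X;\QQ)$ is spanned by a power of a class of degree $d=2^a$. Suppose that $d\leq4$, or that $k$ is sufficiently large in terms of $d$. Then $X$ is realizable if and only if it has an orientation satisfying {\rm(i)}.
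\end{theorem}

Finally, no obstruction to realizability survives the passage to powers.

\begin{corollary}\label{cor:powers}
For every rational Poincar\'e space $X$ there is an $m\geq1$ such that $X^m$ is realizable.
\end{corollary}

\section{Proofs}
Let $X$ be a rational Poincar\'e space of dimension $4k\geq8$ with a fixed orientation and signature $\sigma$. We begin by changing to power sum coordinates, as in \cite{BB}.

Write formally $\pt=1+\pt_1+\pt_2+\cdots=\prod_i(1+x_i^2)$. Then $\LL=\sum_j\LL_j=\prod_iQ(x_i)$, where $Q(x)=x/\tanh x$ and
$$\log Q(x)=\sum_{j\geq1}\kappa_j\frac{x^{2j}}{(2j)!},\qquad\kappa_j=2^{2j+1}(2^{2j-1}-1)\frac{B_{2j}}{2j}.$$
Let $\ell_j$ be the part of $\log\LL$ of degree $4j$. It is a non-zero multiple of $\sum_ix_i^{2j}$, and it equals $h_j$ times the corresponding part of $\log\pt$. Hence the $\ell_j$ are polynomial generators of $\QQ[\pt_1,\pt_2,\ldots]$, and they are additive under Whitney sum.

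Let $\Omega_j$ be the oriented cobordism group in dimension $4j$ modulo torsion. We identify $\Omega_j\otimes\QQ$ with the space of linear forms on the Pontryagin polynomials of degree $4j$. Let $\beta_j\in\Omega_j\otimes\QQ$ take the value $1$ on $\ell_j$ and vanish on decomposables. It has signature $1$, and the products $\prod_j\beta_j^{m_j}/m_j!$ form the basis dual to the monomials $\prod_j\ell_j^{m_j}$. To choose classes $\pt_j$ on $X$ is therefore the same as to choose classes $\ell_j\in H^{4j}(X;\QQ)$, and their numbers with respect to the orientation $t^2\int$ are those of
$$\Phi(t,\ell)=t^2\int\exp\Big(\sum_j\ell_j\beta_j\Big)\in\Omega_k\otimes\QQ.$$

Next we recall the Hattori--Stong theorem (\cite[Chapter IX]{Stong}; see also \cite[\S1]{KS}). Let $u_1,u_2,\ldots$ be indeterminates and put
$$U(x)=1+\sum_{r\geq1}u_r(e^x+e^{-x}-2)^r,\qquad\rho(\varphi)=\varphi\Big(\prod_iQ(x_i)U(x_i)\Big).$$
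Then $\rho$ is a ring homomorphism, and the constant term of $\rho(\varphi)$ is the signature of $\varphi$. For an odd prime $p$, an element $\varphi\in\Omega_j\otimes\QQ_p$ lies in $\Omega_j\otimes\ZZ_p$ if and only if $\rho(\varphi)\in\ZZ_p[u_1,u_2,\ldots]$. For $p=2$, the condition is just that all Pontryagin numbers of $\varphi$ lie in $\ZZ_2$.

Say that $j$ is \emph{good} for an odd prime $p$ if $p$ does not divide the numerator of $\kappa_j$, and that $j$ is good for $2$ if it is a power of $2$. Note that $1$ is good for every prime. If $\alpha(j)$ is the number of ones in the binary expansion of $j$, then the theorem of von Staudt gives
\begin{equation}\label{eq:v2}
v_2(h_j)=\alpha(j)-1.
\end{equation}
This valuation is also what restricts the dimensions of rational projective planes in \cite{FS}. For odd $p$, the next lemma goes back to Milnor and Kervaire \cite{MK}.

\begin{lemma}\label{lemma:good}
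If $j$ is good for $p$, then $\beta_j\in\Omega_j\otimes\ZZ_p$.
\end{lemma}

\begin{proof}
The only non-zero Pontryagin number of $\beta_j$ is $1/h_j$, which settles the case $p=2$. With $\partial=d/dx$ we have
\begin{equation}\label{eq:rho}
\rho(\kappa_j\beta_j)=\big(\partial^{2j}\log(QU)\big)(0)=\kappa_j+(\partial^{2j}\log U)(0).
\end{equation}
Put $T=e^x-1$. Then $\partial=(1+T)\,d/dT$, and $U$ and $\partial\log U$ lie in $\ZZ[u_1,u_2,\ldots][[T]]$. So the last term of \eqref{eq:rho} has integer coefficients, and we may divide by $\kappa_j$.
\end{proof}

A \emph{$p$-adic solution} consists of $t\in\QQ_p^\times$ and classes $\ell_j\in H^{4j}(X;\QQ_p)$ such that $\Phi(t,\ell)$ lies in $\Omega_k\otimes\ZZ_p$ and has signature $\sigma$.

\begin{lemma}\label{lemma:hasse}
If the orientation satisfies {\rm(i)} and there is a $p$-adic solution for every prime $p$, then $X$ is realizable.
\end{lemma}

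\begin{proof}
The class $\ell_k$ only affects the coefficient of $\beta_k$ in $\Phi(t,\ell)$, so there is a unique choice of it that makes the signature equal to $\sigma$. With this choice,
$$\Phi(t,\ell)=\sigma\beta_k+t^2\Psi(\ell'),\qquad\ell'=(\ell_1,\ldots,\ell_{k-1}),$$
where $\Psi$ is a polynomial map defined over $\QQ$ and $\Psi(0)=0$.

Let $S$ be the finite set of primes for which $\sigma\beta_k\notin\Omega_k\otimes\ZZ_p$. For $p\in S$, the $p$-adic solutions $(t,\ell')$ form a non-empty open set, which contains a product $T_p\times W_p$ of non-empty open sets. Choose $t\in\QQ^\times$ lying in $T_p$ for all $p\in S$. For $p\notin S$, let $W_p$ be a neighbourhood of $0$ on which $t^2\Psi$ takes values in $\Omega_k\otimes\ZZ_p$. For almost all $p$ we may take $W_p$ to be the closure of a fixed lattice. By the Chinese remainder theorem, some rational $\ell'$ lies in every $W_p$. Then $\Phi(t,\ell)\in\Omega_k$, and (i), (ii) and (iii) hold for the orientation $t^2\int$.
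\end{proof}

We will find $p$-adic solutions near points at infinity. Let $A=\bigoplus_jA_j$, with $A_j\subseteq H^{4j}(X;\QQ)$, be a graded subalgebra. Call a partition $(j_1,\ldots,j_r)$ of $k$ \emph{admissible} if $A_{j_1}\cdots A_{j_r}\neq0$. Merging parts preserves admissibility.

\begin{lemma}\label{lemma:limit}
Let $Y\in\Omega_k\otimes\ZZ_p$ have signature in $\ZZ_p^\times$. There is a $p$-adic solution in each of the following cases.
\begin{enumerate}
\item[(a)] $Y=\prod_{j\in J}\beta_j^{m_j}$, where the $m_j$ are the multiplicities of an admissible partition, one of them equals $1$, and $(m_j)_{j\in J}$ is a vertex of the convex hull of the multiplicity vectors of the admissible partitions with parts in $J$.
\item[(b)] $Y$ is a $\QQ_p$-linear combination of products $\beta_j\beta_{k-j}$ with $j<k/2$ and $(k-j,j)$ admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\sigma=0$, take $\ell=0$. Otherwise it suffices to show that every element of $\QQ_pY$ is a limit of elements $\Phi(t,\ell)$. Indeed, this line contains an element of $\Omega_k\otimes\ZZ_p$ of signature $\sigma$. Any $\Phi(t,\ell)$ close to it also lies in $\Omega_k\otimes\ZZ_p$ and has signature $\sigma\epsilon^2$ for a unit $\epsilon$, and we may replace $t$ by $t/\epsilon$.

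(a) By polarization there are $y_j\in A_j$ with $\int\prod y_j^{m_j}\neq0$. Choose integers $a_j$ such that, on the admissible partitions with parts in $J$, the linear form with coefficients $a_j$ has a strict minimum at $(m_j)$. Put $\ell_j=p^{2Na_j}y_j$ for $j\in J$, put $\ell_j=0$ otherwise, and let $t=p^{-N\sum a_jm_j}$. As $N\to\infty$, the element $\Phi(t,\ell)$ tends to
$$\Big(\int\prod_j\frac{y_j^{m_j}}{m_j!}\Big)\,Y.$$
Rescaling a $y_j$ with $m_j=1$ gives every multiple of $Y$.

(b) Given a combination $\sum c_j\beta_j\beta_{k-j}$, choose $y_j\in A_j$ and $z_j\in A_{k-j}$ with $\int y_jz_j=1$. Put $\ell_j=\varepsilon y_j$ and $\ell_{k-j}=\varepsilon c_jz_j$, let the other classes be zero, and let $t=1/\varepsilon$. Then $\Phi(t,\ell)=\sum c_j\beta_j\beta_{k-j}+O(\varepsilon)$.
\end{proof}

The central step is the following. It relies on two results about Bernoulli numbers that are proved in Section \ref{sec:bernoulli}, one for large primes and one for a fixed prime.

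\begin{proposition}\label{prop:odd}
Suppose that $H^{4k}(X;\QQ)$ is spanned by a product of classes of degree at most $e$. If $k$ is sufficiently large in terms of $e$, then there is a $p$-adic solution for every odd prime $p$.
\end{proposition}

\begin{proof}
Let $A$ be generated by the groups $H^{4i}(X;\QQ)$ with $i\leq e$. Among any four integers there is a non-empty subfamily whose sum is divisible by $4$. So the factors of the top class can be collected in groups of at most four, each of degree divisible by $4$. This gives an admissible partition with all parts at most $e$. In it, some part $g\leq e$ occurs at least $k/(eg)$ times. Consequently every multiple of $g$ up to $k/e$ occurs in an admissible partition. Note also that any part of an admissible partition can be split into parts at most $e$ without losing admissibility.

Let $K\geq2$ be a constant as in Theorem \ref{thm:gaps} that works for all $g\leq e$. Choose $c$ with $2^c\geq e^2K$ and put $b=2^ce!$. Call an odd prime $p$ \emph{exceptional} if $p\leq K$ or if some $i\leq eb$ is not good for $p$. The exceptional primes form a finite set that depends only on $e$. For them, Theorem \ref{thm:FW} and Lemma \ref{lemma:limit}(b) give a $p$-adic solution once $k$ is large.

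Let $p$ be non-exceptional, and assume $k\geq e^2bK$. By Theorem \ref{thm:gaps} there is an odd multiple $j$ of $g$ that is good for $p$ and satisfies
$$eb\leq\frac{k}{eK}<j\leq\frac ke.$$
Let $q$ be the largest multiplicity of $j$ in an admissible partition. Then $1\leq q<eK$, so $qg<2^c$. Since $j/g$ is odd, $b$ does not divide $qj$.

Suppose first that $b$ does not divide $k$. Take an admissible partition in which the multiplicity $m$ of $b$ is as large as possible, and split the other parts into parts at most $e$. By maximality, each $i\leq e$ then occurs fewer than $b/i$ times, so these parts have sum $r<eb$. As $r\equiv k\not\equiv0\pmod b$, we have $r\neq0,b$. Merging the small parts gives the admissible partition $(b^m,r)$. Among admissible partitions with parts in $\{b,r\}$, it is the only one in which $b$ has multiplicity $m$, so it is a vertex. By Lemma \ref{lemma:good}, Lemma \ref{lemma:limit}(a) applies to $Y=\beta_b^m\beta_r$.

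If $b$ divides $k$, then it does not divide $k-qj$. Repeat the argument among the admissible partitions in which $j$ occurs $q$ times, leaving those $q$ parts untouched. This yields an admissible partition $(j^q,b^m,r)$ with $0<r<eb$ and $r\neq b$. Among admissible partitions with parts in $\{j,b,r\}$, it is the unique lexicographic maximum for the multiplicities of $j$ and $b$. Hence it is a vertex, and Lemma \ref{lemma:limit}(a) applies to $Y=\beta_j^q\beta_b^m\beta_r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The conditions are necessary by the theorem of Barge and Sullivan. Conversely, they provide a $2$-adic solution with $t=1$. Now apply Proposition \ref{prop:odd} and Lemma \ref{lemma:hasse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:power of two}]
Fix an orientation satisfying (i). After squaring the given class if $d=2$, we may assume that it has degree $4g$, with $g$ a power of $2$. Let $A$ be the algebra it generates. Suppose that $g$ and some multiple $j>g$ of $g$ with $k/2<j\leq k$ are both good for $p$. Only two partitions of $k$ have all their parts in $\{g,j\}$, so Lemma \ref{lemma:limit}(a) applies to $\beta_j\beta_g^{(k-j)/g}$.

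For $p=2$ and $k\geq2g$ we can take $j$ to be a power of $2$. Together with Proposition \ref{prop:odd} and Lemma \ref{lemma:hasse}, this proves the theorem for large $k$. If $g=1$ and $k\geq3$, then Lemma \ref{lemma:half} below supplies a $j$ for every $p$. If $k=2$, let $\pt_1$ be twice the sum of an orthogonal basis with squares $\pm1$, and choose $\pt_2$ with $\int\pt_2=7\sigma$. Since $\int\pt_1^2=4\sigma$, these are the numbers of $\sigma[\mathbb{HP}^2]$.
\end{proof}

For rational projective spaces it remains to understand the prime $2$.

\begin{proof}[Proof of Theorem \ref{thm:QP}]
We change notation and write $\QQ[x]/(x^{n'+1})$, with $|x|=4g$, for the part of the cohomology in degrees divisible by $4$. Orient by $\int x^{n'}=1$. Then (i) holds and $\sigma=1$. Note that $w=w(d)$ is the least value of $\alpha(gj)$ for $j\geq1$. The $L$-polynomials have coefficients in $\ZZ_{(2)}$, because $Q$ does. For a total class $\pt$ that is a power series in $x$, we have
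\begin{equation}\label{eq:logL}
\log\pt=\sum_j\lambda_jx^j\quad\Longrightarrow\quad\log\LL(\pt)=\sum_jh_{gj}\lambda_jx^j.
\end{equation}

For necessity, put $R(x)=\LL(1-x)$ and write $R=\prod_{i\geq1}(1-x^i)^{c_i}$ with $c_i\in\ZZ_2$. Comparing logarithms gives $h_{gj}=\sum_{i\mid j}ic_i$. For odd $m$, put $C_m=\sum_{s\geq0}2^sc_{2^sm}$. Then
$$R\equiv\prod_{m\text{ odd}}(1-x^m)^{C_m}\pmod2,\qquad\sum_{i\mid m}iC_i=\lim_{s\to\infty}h_{2^sgm}.$$
By \eqref{eq:v2} and induction on $m$, every $C_m$ is divisible by $2^{w-1}$. So $R$ is a power series in $x^{2^{w-1}}$ modulo $2$. The same is then true of $\LL(\pt)=\prod_iR(r_ix)$ for the universal class $\pt=\prod_i(1-r_ix)$. Thus, unless $2^{w-1}$ divides $n'$, every monomial of $\LL_k$ in $\pt_g,\pt_{2g},\ldots$ has an even coefficient. A $\QP^n_d$ would then have even signature, which is absurd.

For the converse, let $n'$ be a large multiple of $2^{w-1}$. Consider the multiplicative group
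$$\mathcal L=\{\LL(\pt)\mid\pt\in1+x\ZZ_2[[x]]\},$$
and write $F_i$ for the coefficient of $x^i$ in a series $F$. We will find $F\in\mathcal L$ with $F_{n'}\equiv1\pmod8$. Then $F_{n'}=t^{-2}$ for a unit $t$, so we have a $2$-adic solution, and Proposition \ref{prop:odd} and Lemma \ref{lemma:hasse} finish the proof.

The Artin--Hasse series $E(y)=\exp(\sum_{i\geq0}y^{2^i}/2^i)$ has coefficients in $\ZZ_2$. By \eqref{eq:logL}, $\mathcal L$ contains
$$V_j=\LL\big(E(x^j)\big)=\prod_{i\geq0}\exp\Big(\frac{h_{2^igj}}{2^i}x^{2^ij}\Big).$$
By \eqref{eq:v2}, the coefficient in the $i$th exponent has valuation $\alpha(gj)-1-i$. Moreover $\exp(2y)\equiv1\pmod2$ and $\exp(4y)\equiv1\pmod4$. With $\delta(j)=2^{\alpha(gj)-1}j$, it follows that
\begin{align}
V_j&\equiv1+x^{\delta(j)}\pmod{(2,x^{2\delta(j)})},\label{eq:V1}\\
V_{2j}&\equiv1+2x^{\delta(j)}\pmod{(4,x^{2\delta(j)})}\quad\text{if }\alpha(gj)\geq2.\label{eq:V2}
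\end{align}

As $j$ runs through the numbers $3\cdot2^s$ and $5\cdot2^s$, we have $\alpha(gj)\geq2$, and $\delta(j)$ takes all large values of these two forms. So we can choose such a $j$ for which $\delta=\delta(j)$ satisfies $n'/2<\delta\leq5n'/6$. Then $N=n'-\delta$ is a large multiple of $2^{w-1}$, and $N<\delta$.

Choose an odd $m$ with $\alpha(gm)=w$. The greatest common divisor of $\delta(1)$ and $\delta(m)$ is $2^{w-1}$, so $N=a\delta(1)+b\delta(m)$ with integers $a,b\geq0$. By \eqref{eq:V1}, the coefficient of $x^N$ in $(V_1-1)^a(V_m-1)^b$ is odd. This series is an integer linear combination of elements of $\mathcal L$, so some $F\in\mathcal L$ has $F_N$ odd. Multiplication by $V_j$ preserves the parity of $F_N$ and changes that of $F_{n'}$. We may therefore assume that both are odd.

By \eqref{eq:V2}, we have $V_{2j}\equiv1+2S$ modulo $x^{n'+1}$, where $S\equiv x^\delta\pmod2$. Since $2\delta>n'$, we get $V_{2j}^s\equiv1+2sS$ modulo $(8,x^{n'+1})$ for $s\geq0$. Hence
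$$(FV_{2j}^s)_{n'}\equiv F_{n'}+2s(FS)_{n'}\pmod8.$$
Here $(FS)_{n'}\equiv F_N\pmod2$ is odd, so the right hand side is $1$ for a suitable $s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:powers}]
Replacing $X$ by $X^4$, we may assume that it has dimension $4g>0$. The Witt class of its intersection form is $\sigma+\tau$, where $\tau\in W(\QQ)$ has signature zero. Such classes satisfy $4\tau=0$ and $\tau^3=0$, see \cite{MH}. If $8$ divides $m$, the Witt class of $X^m$ is therefore $(\sigma+\tau)^m=\sigma^m$, so $X^m$ satisfies (i).

By Theorem \ref{thm:QP} we can choose such an $m$ for which there is a manifold $M=\QP^m_{4g}$. Orient $M$ to have signature $1$, and let $x$ generate its cohomology. Let $y_1,\ldots,y_m\in H^{4g}(X^m;\QQ)$ be the top classes of the factors. For a suitable $c\in\QQ$, the class $y=cy_1+y_2+\cdots+y_m$ satisfies $\int y^m=\sigma^m\langle x^m,[M]\rangle$. Substituting $y$ for $x$ in the Pontryagin classes of $M$ gives classes on $X^m$ whose numbers are those of $\sigma^m[M]$. So (ii) and (iii) hold as well.
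\end{proof}

\section{Arithmetic of Bernoulli numbers}\label{sec:bernoulli}
We now prove the three statements that were used above. For the first two, write
$$f(x)=\frac x{\sinh x}=\sum_{j\geq0}f_jx^{2j},\qquad f_j=-\frac{\kappa_j}{2^{2j}(2j-1)!}\quad(j\geq1).$$
If $0<2j<p-1$, then $f_j$ is $p$-integral, and it is non-zero modulo $p$ if and only if $j$ is good for $p$.

The first statement says that the good indices have no long gaps, uniformly in $p$. Its proof is a zero estimate for exponential polynomials of the kind familiar from transcendence theory, carried out modulo $p$.

\begin{theorem}\label{thm:gaps}
For every $g\geq1$ there is a $K$ such that, for all primes $p>K$ and all real $D\geq K$, some odd multiple $j$ of $g$ with $D/K<j\leq D$ is good for $p$.
\end{theorem}

\begin{proof}
Let $\zeta$ run through the $4g$th roots of unity, let $\mathcal O$ be the ring they generate, and put
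$$F(x)=\sum_\zeta\zeta^{-2g}f(\zeta x)=4g\sum_{j\equiv g\ (2g)}f_jx^{2j},\qquad\Pi(x)=\prod_\zeta(e^{\zeta x}-e^{-\zeta x}).$$
There are a finite set $W\subset\mathcal O$ and elements $a_\omega,b_\omega\in\mathcal O$, with the $a_\omega$ not all zero, such that
$$\Pi=\sum_{\omega\in W}a_\omega e^{\omega x},\qquad\Pi F=x\sum_{\omega\in W}b_\omega e^{\omega x}.$$
Let $r=|W|$, and let $\mathfrak p$ be a prime of $\mathcal O$ above $p$. Take $K\geq8rg^2$ so large that, for $p>K$, the index $g$ is good for $p$, the elements of $W$ are distinct modulo $\mathfrak p$, and some $a_\omega$ is non-zero modulo $\mathfrak p$.

We claim that if $m\geq g$ is an integer with $4rm<p$, then some odd multiple of $g$ in $(m,2rm]$ is good for $p$. Suppose not, and let $F_0$ be the part of $F$ of degree at most $2m$. Then the derivatives at $0$ of order less than $4rm$ of
$$\sum_{\omega\in W}(a_\omega F_0-b_\omega x)e^{\omega x}=\Pi\cdot(F_0-F)$$
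vanish modulo $\mathfrak p$. Note that $4rm\geq r(2m+1)$. The derivatives at $0$ of order less than $r(2m+1)$ of the functions $x^ie^{\omega x}$, for $0\leq i\leq2m$ and $\omega\in W$, form a confluent Vandermonde matrix. Up to sign, its determinant is a product of factorials $i!$ with $i\leq2m$ and differences of distinct elements of $W$, so it is non-zero modulo $\mathfrak p$. Thus $a_\omega F_0\equiv b_\omega x$ for all $\omega$. This is impossible, because the coefficient $4gf_g$ of $x^{2g}$ in $F_0$ is non-zero modulo $\mathfrak p$. The claim follows.

If $D<2gp$, apply the claim with $m=\lfloor D/(8rg)\rfloor$. If $D\geq2gp$, there is a $j\equiv g\pmod{g(p-1)}$ in $(D/2,D]$. It is an odd multiple of $g$, and it is good for $p$ by Kummer's congruence, since $g$ is good and $2g<p-1$.
\end{proof}

If all indices are allowed, one can be more precise.

\begin{lemma}\label{lemma:half}
For every $k\geq3$ and every prime $p$, some $j$ with $k/2<j\leq k$ is good for $p$.
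\end{lemma}

\begin{proof}
For $p=2$ this is clear. For odd $p\leq2k+1$, the interval contains a multiple of $(p-1)/2$, and this is good by the theorem of von Staudt.

Let $p>2k+1$, and suppose that $f_j\equiv0\pmod p$ for $k/2<j\leq k$. Write $(z)_i=z(z-1)\cdots(z-i+1)$. The identity $f(x)\sinh x=x$ says that $\sum_jf_j\,(m)_{2j}=0$ for odd $m\geq3$. So the polynomial
$$P(z)=\sum_{j\leq k/2}f_j\,(z)_{2j},$$
which has $P(0)=1$, vanishes modulo $p$ at the $k$ distinct points $3,5,\ldots,2k+1$. It follows that $k$ is even and that $P$ has degree exactly $k$ modulo $p$. Computing the sum of its roots in two ways gives $k(k+2)\equiv k(k-1)/2$. Hence $p$ divides $k+5$, which is impossible for $k\geq4$ and $p>2k+1$.
\end{proof}

For a fixed prime, whole congruence classes of indices can fail to be good, and then products of the $\beta_j$ may not suffice. The remedy is that suitable sums of such products are divisible by $p$ in the cobordism ring. We detect this with $p$-adic measures, whose use for Kummer congruences among characteristic numbers is familiar from \cite{AHR}.

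Let $p$ be odd. Write $y=\omega(y)\langle y\rangle$ for the decomposition of $\ZZ_p^\times$ into the roots of unity and $\Gamma=1+p\ZZ_p$. The $\ZZ_p$-valued measures on $\Gamma$ form a ring under convolution. Its reduction modulo $p$ is a power series ring over $\FF_p$, and so is a domain. We use the theorem of Ferrero and Washington \cite{FW} in the following form (see \cite[Chapters 7 and 12]{Washington}): for every even $a$, there is a measure $\mu_a$ on $\Gamma$ that is non-zero modulo $p$ and satisfies
\begin{equation}\label{eq:KL}
\int_\Gamma y^s\,d\mu_a=(2^s-1)(1-p^{s-1})\frac{B_s}s\qquad\text{for }s>0,\quad s\equiv a\pmod{p-1}.
\end{equation}

\begin{theorem}\label{thm:FW}
For every odd prime $p$ and every $g\geq1$ there is a $C$ with the following property. For all sufficiently large $k$, some $\QQ_p$-linear combination of the products $\beta_{gi}\beta_{k-gi}$, $1\leq i\leq C$, lies in $\Omega_k\otimes\ZZ_p$ and has signature in $\ZZ_p^\times$.
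\end{theorem}

\begin{proof}
Put $\gamma_j=(2^{2j}-1)\kappa_j\beta_j$, and let
$$F=\partial\log(QU),\qquad G(x)=2F(2x)-F(x).$$
By \eqref{eq:rho}, we have $\rho(\gamma_j)=(\partial^{2j-1}G)(0)$. The contribution of $Q$ to $G$ is
$$\frac2{\sinh2x}-\frac4{\sinh4x}=\frac{2\tanh x}{\cosh2x},$$
which lies in $\ZZ_p[[T]]$ for $T=e^x-1$. The contribution of $U$ has integer coefficients as a series in $T$ and the $u_r$. Now every element of $\ZZ_p[[T]]$ has the form $\int(1+T)^y\,d\nu(y)$ for a $\ZZ_p$-valued measure $\nu$ on $\ZZ_p$. Thus
$$\rho(\gamma_j)=\int_{\ZZ_p}y^{2j-1}\,d\nu(y),$$
where $\nu$ is a formal sum of monomials in the $u_r$ whose coefficients are such measures. Let $\nu^0$ be its constant term.

For $c_1,\ldots,c_C\in\QQ_p$, put
$$Y=\sum_ic_i\gamma_{gi}\gamma_{k-gi},\qquad\Theta(y,z)=\sum_ic_i\,y^{2gi-1}z^{2k-2gi-1}.$$
Then $\rho(Y)=\iint\Theta\,d\nu\,d\nu$. If $\Theta$ maps $\ZZ_p\times\ZZ_p$ to $\ZZ_p$, then $Y\in\Omega_k\otimes\ZZ_p$ by the Hattori--Stong theorem. The signature of $Y$ is $\iint\Theta\,d\nu^0\,d\nu^0$.

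For even $a$, define a measure $\nu_a$ on $\Gamma$ by
$$\int_\Gamma\phi\,d\nu_a=\int_{\ZZ_p^\times}\phi(\langle y\rangle)\,\omega(y)^ay^{-1}\,d\nu^0(y).$$
For positive $s\equiv a\pmod{p-1}$, we have
$$\int_\Gamma y^s\,d\nu_a\equiv\int_{\ZZ_p}y^{s-1}\,d\nu^0=2^{s+1}(2^{s-1}-1)(2^s-1)\frac{B_s}s\pmod{p^{s-1}}.$$
Compare this with \eqref{eq:KL}, replace $s$ by $s+(p-1)p^N$, and let $N\to\infty$. Since these moments determine a measure on $\Gamma$, we find that
$$\nu_a=2\epsilon*(\tfrac12\epsilon-\delta_1)*\mu_a,\qquad\epsilon=\omega(2)^a\delta_{\langle2\rangle},$$
where $\delta_y$ is the Dirac measure at $y$. As $\langle2\rangle\neq1$, each factor is non-zero modulo $p$, and so $\nu_a$ is too.

The convolution of $\nu_0$ with the image of $\nu_{2k}$ under inversion is therefore non-zero modulo $p$. In other words, there is a locally constant function $\phi\colon\Gamma\to\ZZ_p$ such that
\begin{equation}\label{eq:unit}
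\iint\phi(y/z)\,d\nu_0(y)\,d\nu_{2k}(z)\in\ZZ_p^\times.
\end{equation}
We may choose $\phi$ to depend only on $k$ modulo $p-1$.

Since $\Gamma$ is compact and torsion-free, $\langle y\rangle$ is a continuous function of $y^{2g}$. By polynomial approximation, there is a $P_0\in\QQ_p[t]$ with
$$P_0(y^{2g})\in\phi(\langle y\rangle)+p\ZZ_p\qquad\text{for all }y\in\ZZ_p^\times.$$
Choose $M\geq1$ such that $p^{M-1}P_0\in\ZZ_p[t]$, and define the $c_i$ by
$$\sum_ic_it^i=t^{(p-1)M}P_0(t).$$
Only finitely many $\phi$ occur, so $M$ and the degree $C$ of this polynomial are bounded independently of $k$.

For large $k$, both exponents in every term of $\Theta$ are at least $M$. Hence $\Theta(y,z)\in p\ZZ_p$ if $y$ or $z$ is divisible by $p$. If both are units, then
$$\Theta(y,z)\equiv y^{-1}\,\omega(z)^{2k}z^{-1}\,\phi(\langle y/z\rangle)\pmod p.$$
So $\Theta$ takes values in $\ZZ_p$, and the signature of $Y$ is congruent modulo $p$ to the unit \eqref{eq:unit}.
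\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} M.~Ando, M.~J.~Hopkins and C.~Rezk, \emph{Multiplicative orientations of $KO$-theory and of the spectrum of topological modular forms}, preprint (2010).

\bibitem{Barge} J.~Barge, \emph{Structures diff\'erentiables sur les types d'homotopie rationnelle simplement connexes}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{9} (1976), 469--501.

\bibitem{BB} A.~Berglund and J.~Bergstr\"om, \emph{Hirzebruch $L$-polynomials and multiple zeta values}, Math. Ann. \textbf{372} (2018), 125--137.

\bibitem{FW} B.~Ferrero and L.~C.~Washington, \emph{The Iwasawa invariant $\mu_p$ vanishes for abelian number fields}, Ann. of Math. (2) \textbf{109} (1979), 377--395.

\bibitem{FS} J.~Fowler and Z.~Su, \emph{Smooth manifolds with prescribed rational cohomology ring}, Geom. Dedicata \textbf{182} (2016), 215--232.

\bibitem{Hirzebruch} F.~Hirzebruch, \emph{Topological methods in algebraic geometry}, 3rd ed., Springer, 1966.

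\bibitem{KS} L.~Kennard and Z.~Su, \emph{On dimensions supporting a rational projective plane}, J. Topol. Anal. \textbf{11} (2019); arXiv:1702.07892.

\bibitem{MH} J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem{MK} J.~Milnor and M.~Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. Internat. Congress Math. 1958, Cambridge Univ. Press, 1960, 454--458.

\bibitem{Stong} R.~E.~Stong, \emph{Notes on cobordism theory}, Princeton Univ. Press, 1968.

\bibitem{Su} Z.~Su, \emph{Rational analogs of projective planes}, Algebr. Geom. Topol. \textbf{14} (2014), 421--438.

\bibitem{Sullivan} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977), 269--331.

\bibitem{Washington} L.~C.~Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

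\end{document}
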